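\documentclass[reqno]{amsart}
\usepackage{fullpage,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{ass}{Assumption}[section]
\numberwithin{equation}{section}
\newcommand{\bo}{\mathcal{O}}
\newcommand{\Id}{\mathbb{I}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\sw}{\mathsf{w}}
\newcommand{\se}{\mathsf{e}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\Res}{Res}
\title{Semiclassical Sine-Gordon Dynamics at an Arbitrary Contact with the Separatrix}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

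\begin{abstract}
We study the semiclassical sine-Gordon Cauchy problem near a point where the initial data touch the pendulum separatrix, with no transversality assumption. We approximate the solution, uniformly through all kink collisions, by a determinant built from the Taylor coefficients of the data. For smooth data the error is smaller than any power of $\epsilon$ for times of order $\epsilon\log(\epsilon^{-1})$. For analytic data it is exponentially small on a neighborhood independent of $\epsilon$. On the logarithmic time scale, a contact of any finite order produces only single kinks and grazing collisions of two kinks; this can fail at a contact of infinite order. We find the kink curves for every order of contact. For pure-impulse data a tangency also creates a narrow core governed by rational solutions of Painlev\'e-IV.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
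We consider the Cauchy problem
\begin{equation}
\epsilon^2u_{tt}-\epsilon^2u_{xx}+\sin u=0,\qquad u(x,0)=F(x),\qquad \epsilon u_t(x,0)=G(x),
\label{eq:sG}
\end{equation}
for fixed real functions $F$ and $G$, in the limit $\epsilon\downarrow0$. In the fast time $T=t/\epsilon$ it describes a line of weakly coupled pendula. The pendulum at $x$ starts with energy
\[
E(x):=\tfrac12G(x)^2-1-\cos F(x)
\]
relative to the separatrix; it librates if $E(x)<0$ and rotates if $E(x)>0$. Near a zero $x_0$ of $E$, neighboring pendula separate quickly and the coupling cannot be neglected.

Buckingham and Miller \cite{BM12} analyzed a simple zero of $E$. They took $F\equiv0$, an even analytic profile $G$ with a single extremum, and $\epsilon$ in a discrete sequence. Their main theorem \cite[Theorem 1.2]{BM12} approximates $\cos(u/2)$ and $\sin(u/2)$ with error $\bo(\epsilon^{1/6})$ when $x-x_0=\bo(\epsilon^{2/3})$ and $t=\bo(\epsilon\log(\epsilon^{-1}))$. The approximation is a grid of kinks, located by rational Painlev\'e-II functions, which meet in grazing collisions of two. In that theorem $u$ is a \emph{fluxon condensate}: a multisoliton that matches the data approximately, and exactly in the case $G=-A\sech x$. Condensates away from the separatrix are treated in \cite{BM13}, and near a gradient catastrophe in \cite{LM}.

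The simplicity of the zero is essential in \cite{BM12}, because it produces the cubic exponent of the local Riemann-Hilbert problem. It already fails for the threshold data $G=-2\sech x$. Here we allow any contact with the separatrix: transversal, tangential, flat, or through the saddle point. We work with the solution of \eqref{eq:sG} itself, and we need no scattering data.

Several ingredients come from earlier work. Fredholm determinants of Hankel operators were used to construct sine-Gordon solutions by P\"oppe \cite{Poppe}. Factorizing the Lax eigenfunction along the two characteristics goes back to Krichever \cite{Krichever}. Trains of logarithmically spaced kinks are familiar from the theory of asymptotic solitons \cite{Kotlyarov}. The Hankel determinants in Theorem~\ref{thm:curves} are the Toda tau functions of \cite{KO,KMNOY}, whose relation to Riccati expansions is discussed in \cite{TZ}. Generalized Hermite polynomials are studied in \cite{NY}; they also locate patterns in exact rogue wave solutions \cite{CWWZ}.

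\subsection{Notation and terminology.}
We write $T=t/\epsilon$ and consider $t\ge0$; negative times are covered by changing the sign of $G$. The statement $A=B+\bo(\se)\pmod{4\pi}$ means $e^{iA/2}-e^{iB/2}=\bo(\se)$, so it controls both $\cos(A/2)$ and $\sin(A/2)$. Matrices are in boldface, except for the identity $\Id$ and $\sigma_3=\operatorname{diag}(1,-1)$. For a spectral parameter $\zeta$ we set
\[
\lambda:=\frac{1+\zeta}{1-\zeta},\qquad \mu:=\frac{1-\zeta^2}{2\zeta},\qquad \kappa:=\frac{1+\zeta^2}{1-\zeta^2},\qquad f^\sharp(\zeta):=f(1/\zeta).
\]
Thus $\kappa\pm\mu^{-1}=\lambda^{\pm1}$ and $\kappa^\sharp=-\kappa$. Fix $r:=2^{-12}$ and put
\[
\mathcal A:=\{r\le|\zeta|\le r^{-1}\},\qquad \Gamma_1:=\{|\zeta|=r\},\qquad \Gamma_2:=\{|\zeta|=2\},\qquad \Gamma:=\Gamma_1\cup\Gamma_2 .
\]
All circles are oriented counterclockwise.

We use two elementary facts.
\begin{itemize}
\item[(S)] Suppose two functions solve $u_{TT}-u_{XX}+\sin u=0$ up to an error $\se$ on a characteristic triangle of height $T$, and their Cauchy data differ by at most $\se$. Then they differ by $\bo(\se e^{T})$. This follows from d'Alembert's formula and Gronwall's inequality.
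\item[(D)] If $\bH$ is real and symmetric, then $\|(\Id+i\bH)^{-1}\|\le1$. Hence, for matrices of bounded size and small $\mathbf E$, we have $\det(\Id+i\bH+\mathbf E)=\det(\Id+i\bH)(1+\bo(\|\mathbf E\|))$.
\end{itemize}

\subsection{Assumptions and definition of the model.}
Our only standing hypothesis is the following.
\begin{ass}
The functions $F$ and $G$ are $C^\infty$ near $x_0$, and $E(x_0)=0$.
\end{ass}
The \emph{order of contact} is the order of vanishing of $E$ at $x_0$. Every point of the separatrix lies on the unstable manifold of a saddle. So there is an odd multiple $u_*$ of $\pi$ such that the functions
\[
\phi:=\tfrac14(F-u_*),\qquad n:=\tfrac12\sin2\phi-\tfrac14G
\]
satisfy $|\phi(x_0)|<\pi/2$ and $n(x_0)=0$. Put $y:=\tan\phi$ and $y_0:=y(x_0)$. Then $y_0=0$ exactly when the contact is at the saddle, and
\begin{equation}
E=-8n(\sin2\phi-n).
\label{eq:En}
\end{equation}

Define $\omega_0:=0$ and $\omega_{j+1}:=\cT\omega_j$, where
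\begin{equation}
\cT\omega:=\mu\left[\epsilon\omega_x+(\epsilon\phi'-n\zeta)(1+\omega^2)\right]-2n\mu^2(\sin\phi+\omega\cos\phi)^2 .
\label{eq:T}
\end{equation}
Each $\omega_j$ is a real Laurent polynomial in $\zeta$ that vanishes at $\zeta=\pm1$. It depends on finitely many derivatives of $F$ and $G$ at $x$.

Fix an integer $M$ and let $\omega:=\omega_M$. In all our applications $\|\omega\|:=\max_{\zeta\in\mathcal A}|\omega(x,\zeta)|$ is small. Expand $\log(1+\omega\omega^\sharp)=\sum_{j\in\mathbb Z}c_j\zeta^j$ on $\mathcal A$ and set $\chi:=\exp(\frac12c_0+\sum_{j\ge1}c_j\zeta^j)$. Then
\begin{equation}
\chi\chi^\sharp=1+\omega\omega^\sharp,\qquad\chi(\pm1)=1,\qquad \chi=1+\bo(\|\omega\|^2)\ \text{ for }|\zeta|\le2 .
\label{eq:chi}
\end{equation}

\begin{definition}[Model determinants]
Let
\[
w:=\frac{y+\omega}{\zeta\chi^2}e^{T\kappa}\ \text{ on }\Gamma_1,\qquad
w:=-\frac{\omega\chi^\sharp}{\zeta\chi}e^{T\kappa}\ \text{ on }\Gamma_2,\qquad
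(\cK\varphi)(\zeta):=\oint_\Gamma\frac{w(\zeta')\varphi(\zeta')}{1-\zeta\zeta'}\frac{d\zeta'}{2\pi i}.
\]
We write $\cD=\cD(x,t;\epsilon)$ for the Fredholm determinant $\det(1+i\cK)$ on $C(\Gamma)$. We write $\bH$ for the real Hankel matrix
\begin{equation}
H_{jl}:=\Res_{\zeta=0}\ \zeta^{j+l-1}(y+\omega)\chi^{-2}e^{T\kappa},\qquad j,l\ge0 .
\label{eq:H}
\end{equation}
\end{definition}
Only finitely many entries of $\bH$ are nonzero.

\subsection{Statement of results.}
The data are of \emph{Gevrey class} $\gamma\ge1$ if $|F^{(j)}|+|G^{(j)}|\le A^{j+1}j!^\gamma$ near $x_0$ for some $A$ and all $j$. The case $\gamma=1$ is that of analytic data.

\begin{theorem}[Main approximation theorem]
\label{thm:main}
\leavevmode
\begin{itemize}
\item[(i)] Let $K,N,\alpha>0$. For every sufficiently large fixed $M$,
\[
u=u_*+4\arg\cD+\bo(\epsilon^N)\pmod{4\pi}
\]
uniformly for $|x-x_0|\le\epsilon^\alpha$ and $0\le t\le K\epsilon\log(\epsilon^{-1})$.
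\item[(ii)] For data of Gevrey class $\gamma\ge1$ there are $c,c'>0$ such that, with $M=\lfloor c\epsilon^{-1/\gamma}\rfloor$,
\[
u=u_*+4\arg\cD+\bo\big(\exp(-c\epsilon^{-1/\gamma})\big)\pmod{4\pi}
\]
uniformly for $|x-x_0|\le c'$ and $0\le t\le c'\epsilon^{1-1/\gamma}$.
\end{itemize}
In both cases $\cD\neq0$ and
\begin{equation}
\cD=\det(\Id+i\bH)\left(1+\bo(\|\omega\|e^{-T/3})\right).
\label{eq:DH}
\end{equation}
In case (i), $\|\omega\|=\bo(|x-x_0|+\epsilon)$.
\end{theorem}

No neighborhoods of collisions are excluded. For analytic data the region of validity is independent of $\epsilon$. For other data the time intervals cannot be enlarged in order of magnitude:

\begin{theorem}[Sharpness of the time intervals]
\label{thm:sharp}
Let $F\equiv\pi$ and $x_0=0$. Given any function $K(\epsilon)\to\infty$, there is a smooth $G$ vanishing for $x\le0$ such that, for all small $\epsilon$, $u(0,t)=\pi+1$ at some positive time $t\le K(\epsilon)\epsilon\log(\epsilon^{-1})$. Given $\gamma>1$, there is such a $G$ of Gevrey class $\gamma$ for which this happens at a time $t=\bo(\epsilon^{1-1/\gamma})$.
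\end{theorem}

These data have the same Taylor series at $0$ as the equilibrium $u\equiv\pi$. So no formula that uses only the Taylor coefficients at $x$ can hold for longer in the whole class.

The sine-Gordon equation has exact solutions in which any number of kinks graze one another, and one might expect them to appear at degenerate contacts. At a contact of finite order they do not.

\begin{theorem}[Only kinks and double collisions occur]
\label{thm:two}
Let $\epsilon_j\to0$, $x_j\to x_0$ and $0\le t_j\le K\epsilon_j\log(\epsilon_j^{-1})$. Suppose that the contact has finite order, or that $|x_j-x_0|\le\epsilon_j^\alpha$ for some $\alpha>0$. Then along a subsequence $u(x_j+\epsilon_jX,t_j+\epsilon_jS)$ converges modulo $2\pi$, locally uniformly in $(X,S)$, to one of
\begin{equation}
\pi,\qquad \pi\pm4\arctan e^{S-S_0},\qquad \pi\pm4\arctan\big((X-X_0)\sech(S-S_0)\big).
\label{eq:list}
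\end{equation}
There are smooth data with a contact of infinite order, and sequences $(\epsilon_j,x_j,t_j)$ as in the first sentence, for which the conclusion fails.
\end{theorem}

The last two waveforms are the kink and the grazing collision of \cite[Theorems 1.3 and 1.4]{BM12}. To locate them, suppose that
\begin{equation}
y_0\ne0,\qquad E(x)=e_k(x-x_0)^k+\bo(|x-x_0|^{k+1}),\qquad e_k\neq0,\quad k\ge1 .
\label{eq:contact}
\end{equation}
Set
\[
\ell:=(8\epsilon^2/|e_k|)^{1/(k+2)},\qquad\delta:=\epsilon/\ell,\qquad z:=(x-x_0)/\ell,\qquad q(z):=\operatorname{sgn}(e_k)z^k .
\]
Define polynomials in $z$ by
\begin{equation}
s_0:=1,\qquad s_l:=s_{l-1}'+q\sum_{i+j=l-2}s_is_j,\qquad \tau_m:=\det(s_{i+j})_{0\le i,j<m},\qquad\tau_0:=1 .
\label{eq:tau}
\end{equation}
By \cite[Theorem 2.1]{KMNOY} they satisfy $\tau_{m+1}\tau_{m-1}=\tau_m\tau_m''-(\tau_m')^2+q\tau_m^2$. In particular $\tau_m$ has leading term $q^{m(m-1)/2}$.

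\begin{theorem}[Kink curves at a contact of order $k$]
\label{thm:curves}
Assume \eqref{eq:contact}. Let $0\le t\le K\epsilon\log(\epsilon^{-1})$, and fix an integer $m_0\ge(K+1)(k+2)/(2k)$. Uniformly for $z$ in compact sets containing no zero of $\tau_1\cdots\tau_{m_0}$,
\[
u=u_*+4\sum_{m=0}^{m_0-1}\arctan\left(y_0e^T\Big(\frac\delta2\Big)^{2m}\frac{\tau_{m+1}(z)}{\tau_m(z)}\right)+\bo\big(\ell+\delta^2\log(\epsilon^{-1})\big)\pmod{4\pi}.
\]
If $k=1$, then uniformly for all bounded $z$,
\begin{equation}
u=u_*+4\arg\sum_{m=0}^{m_0}(iy_0e^T)^m\Big(\frac\delta2\Big)^{m(m-1)}\tau_m(z)+\bo\big(\epsilon^{1/3}\log(\epsilon^{-1})\big)\pmod{4\pi}.
\label{eq:k1}
\end{equation}
\end{theorem}

For $k=1$ the recursion above is, after rescaling, that of the Yablonskii--Vorob'ev polynomials, and we recover the kink curves of \cite{BM12}. Formula \eqref{eq:k1} uses the same universal ingredients as the model of \cite{BM12} and improves its uniform error $\bo(\epsilon^{1/6})$.

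For $k\ge2$, consecutive polynomials can vanish together. When $k=2$, for example, $\tau_2=\pm z^2$ and $\tau_3=z^2(\pm z^4-2)$, so three kinks seem to collide at $z=0$. Theorem~\ref{thm:two} forbids this, and the next result shows what happens instead. Define $h_l$ by $\sum_lh_l(Z)\sw^l=e^{Z\sw+\sw^2/2}$, with $h_l=0$ for $l<0$, and let
\[
W_m(Z):=\det\big(h_{k-i-j}(Z)\big)_{0\le i,j<m},\qquad W_0:=1 .
\]
Up to scaling, these are the generalized Hermite polynomials, the tau functions of a family of rational solutions of Painlev\'e-IV \cite{NY}.

\begin{theorem}[Painlev\'e-IV core of a tangency]
\label{thm:core}
Assume \eqref{eq:contact}, and let $F$ be constant near $x_0$. Put
\[
Z:=\frac{x-x_0}{\epsilon\sqrt T},\qquad\Lambda:=\frac{k!}{32}\,y_0e_k\,\epsilon^kT^{k/2}e^T .
\]
Uniformly for bounded $Z$ and $|T-k\log(\epsilon^{-1})|\le K\log\log(\epsilon^{-1})$,
\[
u=u_*+2\pi+4\arg\sum_{m=0}^{k+1}(i\Lambda)^m(4T)^{-m(m-1)/2}W_m(Z)+\bo(T^{-1/2})\pmod{4\pi}.
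\]
On compact sets containing no zero of $W_1\cdots W_k$, the argument may be replaced by $\sum_{m=0}^k\arctan\big(\Lambda(4T)^{-m}W_{m+1}/W_m\big)$ and the error by $\bo(T^{-1})$.
\end{theorem}

For $F\equiv0$ and $G=-2\sech x$ we have $k=2$, $W_1=\frac12(1+Z^2)$, $W_2=\frac12(1-Z^2)$ and $W_3=-1$. The apparent triple collision splits into one isolated kink and two double collisions, located at $x\sim\pm\epsilon\sqrt{2\log(\epsilon^{-1})}$.

One question is left open. For analytic data and fixed $t>0$, Theorem~\ref{thm:main} gives $u$ with exponential accuracy, but we do not reduce the determinant to the higher-genus theta functions anticipated in \cite{BM12}.

\section{Choice of $\omega$}
In Sections 2--4 we fix $(x,t)$. The constants $C$ depend only on a bound for $|y(x)|$; in particular they do not depend on $M$, $T$ or $\epsilon$.

\subsection{The Lax pair.}
Let $v(X,S):=u(x+\epsilon X,\epsilon S)-u_*$ on the triangle $S\ge0$, $|X|\le T-S$. With $\xi=\frac12(S+X)$ and $\eta=\frac12(S-X)$ we have $v_{\xi\eta}=\sin v$. This is the compatibility condition of
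\begin{equation}
\psi_\xi=\Big(\frac\lambda2e^{-v\bJ/2}\sigma_3+\frac{v_\xi}4\bJ\Big)\psi,\qquad
\psi_\eta=\Big(\frac1{2\lambda}e^{v\bJ/2}\sigma_3-\frac{v_\eta}4\bJ\Big)\psi,\qquad
\bJ:=\begin{bmatrix}0&-1\\1&0\end{bmatrix}.
\label{eq:lax}
\end{equation}
The transfer matrix $\mathbf\Psi$ of \eqref{eq:lax} between two points of the triangle has three properties.
\begin{itemize}
\item[(L1)] It is independent of the path, it is analytic on the $\zeta$-sphere except at $\pm1$, and $\mathbf\Psi^\sharp=\bJ\mathbf\Psi\bJ^{-1}$.
\item[(L2)] On the circles $C_\pm:=\{|\zeta\mp1|=\frac14\}$ its norm is at most $e^{CT}$. No bound on the derivatives of $v$ is needed, because the terms containing them are skew-Hermitian.
\item[(L3)] Along a line $\xi=\mathrm{const}$ it is analytic at $\zeta=1$, with value $e^{-\Delta v\bJ/4}$, where $\Delta v$ is the increment of $v$. Along a line $\eta=\mathrm{const}$ it is analytic at $\zeta=-1$, with value $e^{\Delta v\bJ/4}$.
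\end{itemize}

\subsection{The Riccati equation at $t=0$.}
On the line $S=0$, \eqref{eq:lax} gives $\psi_X=\mathbf U\psi$, where
\[
\mathbf U=\frac1{2\mu}\bK\sigma_3\bK^{-1}-n\bJ,\qquad
\bK:=\begin{bmatrix}\cos\phi&\zeta^{-1}\sin\phi\\-\zeta\sin\phi&\cos\phi\end{bmatrix},
\]
and $\phi$, $n$ are evaluated at $x+\epsilon X$. Multiplying out, we find $\bK^{-1}(\mathbf U\bK-\bK_X)=\frac1{2\mu}\sigma_3+\mathbf N$, with
\[
\mathbf N=\begin{bmatrix}n\mu\sin2\phi&\zeta^{-1}(n\zeta+2n\mu\sin^2\phi-\phi_X)\\
\zeta(\phi_X-n\zeta-2n\mu\cos^2\phi)&-n\mu\sin2\phi\end{bmatrix}.
\]
Define
\[
\psi(X):=e^{\Theta}\bK\begin{bmatrix}\omega/\zeta\\1\end{bmatrix},\qquad
\Theta:=-\frac X{2\mu}+\int_0^X\Big(N_{21}\frac\omega\zeta+N_{22}\Big)dX' .
\]
Then
\begin{equation}
\psi_X-\mathbf U\psi=e^\Theta\,\frac{\cT\omega-\omega}{\mu\zeta}\,\bK\begin{bmatrix}1\\0\end{bmatrix}.
\label{eq:residual}
\end{equation}
Thus $\omega=\cT\omega$ is the Riccati equation of the Lax pair, written in a frame adapted to the separatrix. The function $e^{X/(2\mu)}\psi$ is analytic at $\zeta=\pm1$. Since $\omega$ and $\mu$ vanish there,
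\begin{equation}
e^{X/(2\mu)}\psi(X)\big|_{\zeta=\pm1}=e^{\mp v(X,0)\bJ/4}\begin{bmatrix}0\\1\end{bmatrix}.
\label{eq:psipm}
\end{equation}

\subsection{Accuracy of the iteration.}
For $\rho>0$ let $\|f\|_m:=\sum_{j=0}^m\frac{\rho^j}{j!}\sup|\partial_x^jf|$. Here and below the supremum is over $[x-t,x+t]\times\mathcal A$.

\begin{proposition}
\label{prop:iter}
There is $\theta_0>0$ with the following property. Suppose that for some $\rho$,
\begin{equation}
\|\cos\phi\|_M\le2,\qquad\|\sin\phi\|_M\le2,\qquad\theta:=\|n\|_M+\epsilon\|\phi'\|_M+\epsilon M/\rho\le\theta_0 .
\label{eq:hyp}
\end{equation}
Then $\sup|\omega_M|\le C\theta$ and $R:=\sup|\cT\omega_M-\omega_M|\le(C\theta)^{M+1}$.
\end{proposition}
\begin{proof}
The norms are submultiplicative, and $\|\epsilon f_x\|_{m-1}\le(\epsilon m/\rho)\|f\|_m$. So if $1\le m\le M$ and $\|f\|_m,\|g\|_m\le1$, then
\[
\|\cT f\|_{m-1}\le C\theta,\qquad\|\cT f-\cT g\|_{m-1}\le C\theta\|f-g\|_m .
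\]
Also $\|\omega_1\|_M\le C\theta$. Take $C\theta_0\le1$. By induction, $\|\omega_{j+1}\|_{M-j}\le C\theta$ and $\|\omega_{j+1}-\omega_j\|_{M-j}\le(C\theta)^{j+1}$ for $0\le j\le M$.
\end{proof}

We assume \eqref{eq:hyp} in the next two sections, decreasing $\theta_0$ when necessary.

\section{Reduction to an Integral Equation}
From now on $v$ without arguments means $v(0,T)=u(x,t)-u_*$. The letter $\mathcal E$ denotes any quantity bounded by $CRe^{CT}$.

\begin{proposition}
\label{prop:inteq}
There is $\varphi\in C(\Gamma)$ such that
\begin{equation}
(1+i\cK)\varphi=\frac{e^{iv/4}}{1+\zeta}+\mathcal E\ \text{ on }\Gamma,\qquad
e^{-iv/4}=e^{iv/4}-2i\oint_\Gamma\frac{w\varphi}{1-\zeta}\frac{d\zeta}{2\pi i}+\mathcal E .
\label{eq:inteq}
\end{equation}
\end{proposition}
We prove this in three steps.

\subsection{A sectionally analytic function.}
Let $\mathbf\Psi$ be the transfer matrix from $(0,0)$ to $(0,T)$, and evaluate $\bK$, $\omega$ and $\chi$ at $X=0$. Let $\mathbf l:=[1,\ i]$, so that $\mathbf l\bJ=i\mathbf l$, and put $[k_1,\ k_2]:=\mathbf l\mathbf\Psi\bK$. By (L1) and $\bK^\sharp=\bJ\bK\bJ^{-1}$,
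\[
k_1^\sharp=-ik_2,\qquad k_2^\sharp=ik_1 .
\]
The form of $\bK$ shows that $k_1$ and $k_2-yk_1/\zeta$ are analytic for $|\zeta|<1$. Hence $k_2$ is analytic for $1<|\zeta|\le\infty$. Define
\[
\cG:=e^{T\kappa/2}\times\begin{cases}(k_2-yk_1/\zeta)/\chi,&|\zeta|<r,\\(k_2+\omega k_1/\zeta)/\chi,&r<|\zeta|<2,\\ \chi^\sharp k_2,&|\zeta|>2,\end{cases}
\qquad\qquad\cF:=-i\cG^\sharp .
\]
Then $\cG$ is analytic on the sphere except on $\Gamma$ and at $\pm1$. Moreover
\[
\cF=e^{-T\kappa/2}\chi k_1\ \text{ on }\Gamma_1,\qquad
\cF=e^{-T\kappa/2}(k_1-\zeta\omega^\sharp k_2)/\chi^\sharp\ \text{ on }\Gamma_2 .
\]
Using $\chi\chi^\sharp=1+\omega\omega^\sharp$, we obtain on both circles the exact jump relation
\begin{equation}
\cG_{\mathrm{outside}}-\cG_{\mathrm{inside}}=w\cF .
\label{eq:jump}
\end{equation}

\subsection{The singularities at $\pm1$ are negligible.}
Near $\pm1$ we have $\cG=\chi^{-1}e^{T\kappa/2}\mathbf l\mathbf\Psi\psi(0)$. Let $\mathbf\Psi^\pm$ be the transfer matrix along the characteristic from $(\pm T,0)$ to $(0,T)$, and put
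\[
g^\pm:=\chi^{-1}e^{T\kappa/2}\mathbf l\mathbf\Psi^\pm\psi(\pm T).
\]
By \eqref{eq:residual}, Duhamel's formula, (L1) and (L2), we have $\cG-g^\pm=\mathcal E$ on $C_\pm$. On the other hand, (L3) and $\kappa\mp\mu^{-1}=\lambda^{\mp1}$ show that $g^\pm$ is analytic inside $C_\pm$. By (L3), \eqref{eq:psipm} and \eqref{eq:chi},
\[
g^\pm(\pm1)=\mathbf l\,e^{\mp v\bJ/4}\begin{bmatrix}0\\1\end{bmatrix}=ie^{\mp iv/4}.
\]

Let $\Pi_\pm$ be the principal part of the Laurent series of $\cG$ at $\pm1$. Outside $C_\pm$ it is a Cauchy integral of $\cG-g^\pm$ over $C_\pm$, so $\Pi_\pm=\mathcal E$ for $|\zeta\mp1|\ge\frac12$. Cauchy's formula on $C_\pm$ also gives $(\cG-\Pi_\pm)(\pm1)=g^\pm(\pm1)+\mathcal E$. Therefore $\cG_0:=\cG-\Pi_+-\Pi_-$ and $\cF_0:=-i\cG_0^\sharp$ satisfy
\begin{equation}
\cF_0=\cF+\mathcal E\ \text{ on }\Gamma,\qquad\cF_0(\pm1)=e^{\mp iv/4}+\mathcal E .
\label{eq:F0}
\end{equation}

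\subsection{The integral equation.}
The function $\cG_0$ is analytic off $\Gamma$ and has the jump \eqref{eq:jump}. By Liouville's theorem it is a Cauchy integral plus a constant. Replacing $\zeta$ by $1/\zeta$ gives
\[
i\cF_0(\zeta)=\mathrm{const}+\oint_\Gamma\frac{\zeta\,w(\zeta')\cF(\zeta')}{1-\zeta\zeta'}\frac{d\zeta'}{2\pi i}.
\]
Put $\varphi:=\cF/(1+\zeta)$ on $\Gamma$, and subtract the value at $\zeta=-1$. We obtain
\[
\frac{\cF_0(\zeta)-\cF_0(-1)}{1+\zeta}=-i(\cK\varphi)(\zeta),\qquad\zeta\in\Gamma\cup\{1\}.
\]
Together with \eqref{eq:F0}, this proves Proposition~\ref{prop:inteq}.\qed

\section{Solution of the Model Problem}
\subsection{Invertibility.}
The weight $w$ is exponentially large on $\Gamma_1$, so $\cK$ is not small. The symmetry of $\bH$ takes the place of a small-norm condition.

\begin{proposition}
\label{prop:inv}
The operator $1+i\cK$ is invertible on $C(\Gamma)$, its inverse has norm at most $Ce^{CT}$, and \eqref{eq:DH} holds.
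\end{proposition}
\begin{proof}
Write $\cK=\cK_1+\cK_2$, where $\cK_j$ integrates over $\Gamma_j$. Then $\cK_1=\mathsf P\mathsf C$, with
\[
(\mathsf C\varphi)_j:=\oint_{\Gamma_1}\zeta^jw\varphi\,\frac{d\zeta}{2\pi i},\qquad\mathsf Pc:=\sum_{j\ge0}c_j\zeta^j,\qquad\mathsf C\mathsf P=\bH .
\]
Let $\mathbf B:=i\bH(\Id+i\bH)^{-1}$. It follows that
\[
\det(1+i\cK_1)=\det(\Id+i\bH),\qquad(1+i\cK_1)^{-1}=1-i\mathsf P(\Id-\mathbf B)\mathsf C .
\]

On $\Gamma_1$ we have $\operatorname{Re}\kappa\le\kappa_1:=1.01$, so $|H_{jl}|\le Ce^{\kappa_1T}r^{j+l}$. Since $\bH$ is real and symmetric, $\mathbf B$ is symmetric and $\|\mathbf B\|\le1$. By (D), no column of $\mathbf B$ is longer than the corresponding column of $\bH$. Using $\min(1,a)\le a^{1/4}$ and $r^{1/4}=\frac18$, we get
\[
|B_{jl}|\le\min\big(1,Ce^{\kappa_1T}r^{\max(j,l)}\big)\le Ce^{\kappa_1T/4}8^{-\max(j,l)},\qquad
\sum_{j,l}2^{j+l}|B_{jl}|\le Ce^{\kappa_1T/4}.
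\]
In particular $\|(1+i\cK_1)^{-1}\|\le Ce^{CT}$.

Now $1+i\cK=(1+i\cK_1)(1+i\mathcal L)$, where $\mathcal L:=(1+i\cK_1)^{-1}\cK_2$ has the kernel
\[
\Big(\frac1{1-\zeta\zeta'}-\sum_{j,l}B_{jl}\zeta^j(\zeta')^l\Big)w(\zeta'),\qquad\zeta\in\Gamma,\quad\zeta'\in\Gamma_2 .
\]
On $\Gamma_2$ we have $\operatorname{Re}\kappa\le-\frac35$, so $|w|\le C\|\omega\|e^{-3T/5}$. Since $\frac35-\frac14\kappa_1>\frac13$, the kernel of $\mathcal L$ is bounded by $C\|\omega\|e^{-T/3}$. For small $\theta_0$ this gives $\|\mathcal L\|\le\frac12$. By Hadamard's inequality it also gives $\det(1+i\mathcal L)=1+\bo(\|\omega\|e^{-T/3})$.
\end{proof}

\subsection{The determinant formula.}
\begin{proposition}
\label{prop:formula}
Under \eqref{eq:hyp},
\[
\left|e^{i(u(x,t)-u_*)/2}-\cD/\overline{\cD}\right|\le C(C\theta)^{M+1}e^{CT}.
\]
\end{proposition}
\begin{proof}
Let $\mathcal P$ be the rank-one operator $\mathcal P\varphi:=\frac1{1+\zeta}\oint_\Gamma\frac{w\varphi}{1-\zeta'}\frac{d\zeta'}{2\pi i}$. Solve the first equation of \eqref{eq:inteq} using Proposition~\ref{prop:inv}, and insert the result in the second. This gives
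\[
e^{-iv/2}=1-2i\tr\big[(1+i\cK)^{-1}\mathcal P\big]+\mathcal E=\frac{\det(1+i\cK-2i\mathcal P)}{\det(1+i\cK)}+\mathcal E .
\]
The identity
\[
\frac1{1-\zeta\zeta'}-\frac2{(1+\zeta)(1-\zeta')}=-\frac{\lambda(\zeta')}{\lambda(\zeta)}\,\frac1{1-\zeta\zeta'}
\]
shows that $\cK-2\mathcal P$ is similar to $-\cK$. So the numerator is $\det(1-i\cK)$. This equals $\overline{\cD}$, because $w(\bar\zeta)=\overline{w(\zeta)}$ makes the Fredholm coefficients of $\cK$ real. Proposition~\ref{prop:iter} bounds $\mathcal E$.
\end{proof}

\section{Proofs of Theorems}
\subsection{Proof of Theorem~\ref{thm:main} (Main approximation theorem).}
In case (i) take $\rho=\epsilon^{1/2}$ and $\alpha'=\min(\alpha,\frac12)$. For fixed $M$ and small $\epsilon$, \eqref{eq:hyp} holds with $\theta=\bo(\epsilon^{\alpha'})$. The error in Proposition~\ref{prop:formula} is then $\bo(\epsilon^{\alpha'(M+1)-CK})$, which is $\bo(\epsilon^N)$ for large $M$. The function $\omega_{M-1}$ and its $x$-derivative are bounded, so \eqref{eq:T} gives $\|\omega\|=\bo(|n(x)|+\epsilon)=\bo(|x-x_0|+\epsilon)$.

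In case (ii) the functions $\cos\phi$, $\sin\phi$, $n$ and $\phi'$ are of Gevrey class $\gamma$. Take $\rho=c_1M^{1-\gamma}$ with $c_1$ small. Since $j!\le M^j$ for $j\le M$, each of these four functions satisfies $\|f\|_M\le\sup|f|+\bo(c_1)$. Therefore
\[
\theta\le\bo(c'+c_1+\epsilon)+c^\gamma/c_1 .
\]
Choose $c_1$, then $c$, then $c'$ so small that \eqref{eq:hyp} holds, $C\theta\le e^{-2}$, and $CT\le M$. The error is then $\bo(e^{-M})$. In both cases \eqref{eq:DH} is part of Proposition~\ref{prop:inv}.\qed

\subsection{Proof of Theorem~\ref{thm:sharp} (Sharpness of the time intervals).}
Let $G$ be nondecreasing and zero for $x\le0$, and let $v(X,S)=u(\epsilon X,\epsilon S)-\pi$. Let $\tilde v$ solve
\[
\tilde v(X,S)=\frac12\int_{X-S}^{X+S}G(\epsilon X')\,dX'+\frac12\iint_{\triangle(X,S)}\sin\big(\min(\max(\tilde v,0),1)\big),
\]
where $\triangle(X,S)$ is the backward characteristic triangle. Both integrands are nonnegative. So $0\le\tilde v\le\tilde v(0,S)$ on $\triangle(0,S)$, and $\tilde v=v$ there whenever $\tilde v(0,S)\le1$.

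Suppose that $v(0,S)<1$ for all $S\le T$. It follows that $0\le v<1$ on $\triangle(0,T)$, and hence $\sin v\ge v/2$ there. Iterating the integral equation bounds $v$ below by the solution of the linear equation $v_{SS}-v_{XX}=v/2$ with the same data. For large $T$, keeping only $T/4\le X\le T/2$, we obtain
\[
1>v(0,T)\ge\frac12\int_{-T}^TG(\epsilon X)\,I_0\Big(\sqrt{(T^2-X^2)/2}\Big)dX\ge G(t/4)\,e^{T/2},
\]
where $I_0$ is the modified Bessel function. So $u(0,\cdot)$ has reached $\pi+1$ by any time $t$ for which $T$ is large and $G(t/4)e^{T/2}\ge1$.

In the Gevrey case take $G=\exp(-x^{-1/(\gamma-1)})$ for $x>0$, and let $t$ be a large multiple of $\epsilon^{1-1/\gamma}$.

In the smooth case let $h(x):=\sup\{\epsilon^{K(\epsilon)/2}:0<\epsilon\le\min(x,\epsilon_0)\}$ with $\epsilon_0$ small. This function is nondecreasing and vanishes to infinite order at $0$. For $x>0$ put $G(x):=\int h(xs)b(s)\,ds$, where $b\ge0$ is smooth, is supported in $[1,2]$, and has integral $1$. Then $G$ is smooth and nondecreasing, and $G(\epsilon)\ge\epsilon^{K(\epsilon)/2}$. The time $t=K(\epsilon)\epsilon\log(\epsilon^{-1})$ has the required property.\qed

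\subsection{Proof of Theorem~\ref{thm:two} (Only kinks and double collisions occur).}
We pass to subsequences freely. Let $T_j=t_j/\epsilon_j$ and $v_j(X,S):=u(x_j+\epsilon_jX,t_j+\epsilon_jS)-u_*$. If $T_j$ is bounded, then by (S) the limit is a pendulum solution on the separatrix, and so is in the list \eqref{eq:list}. We therefore assume $T_j\to\infty$.

\smallskip\noindent\emph{Step 1: points far from $x_0$.}
Suppose that the contact has finite order and $|x_j-x_0|=\epsilon_j^{o(1)}$. Then $|E|=\epsilon_j^{o(1)}$ for $|x-x_j|\le\epsilon_j^{1/2}$. Consider these $x$, and $0\le T\le(K+1)\log(\epsilon_j^{-1})$. Call a function \emph{tame} if it and each of its $x$-derivatives is bounded there by $\epsilon_j^{-o(1)}$.

The period $P(E)$ of the pendulum flow $\Phi_T$ is a complete elliptic integral. It is bounded below and satisfies $P^{(l)}=\bo(|E|^{-l}\log|E|^{-1})$. Write $\Phi_T=\Phi_{T-\nu P(E)}$ on the phase cylinder, with an integer $\nu$ such that $|T-\nu P|\le P$. Gronwall's inequality over one period then bounds each derivative of $\Phi_T$ by a power of $(1+T)/|E|$. So the pendulum solution $U_0(x,T)$ with data $(F(x),G(x))$ is tame. The same is true of the unimodular propagator of the linearized equation.

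Solve $U_{TT}+\sin U=\epsilon^2U_{xx}$ by a formal series $\sum_l\epsilon^{2l}U_l$, with zero data for $l\ge1$. By induction every $U_l$ is tame. The sum over $l\le L$ solves the equation up to $\bo(\epsilon_j^{2L+1})$. Taking $L>K+1$ and using (S), we get $u_*+v_j=U_0(x_j,T_j+S)+o(1)$. Since $E(x_j)\to0$, the limit is again a pendulum solution on the separatrix.

In the remaining case we may assume $|x_j-x_0|\le\epsilon_j^\alpha$ for some $\alpha>0$.

\smallskip\noindent\emph{Step 2: a polynomial model.}
Apply Theorem~\ref{thm:main}(i) with a fixed $M$. The matrix $e^{-T}\bH$ has fixed size. It is polynomial in $T$ and smooth in $(x,\epsilon)$ near $(x_0,0)$. Replace its coefficients by Taylor polynomials of high degree at $(x_0,0)$. By (D),
\[
\det(\Id+i\bH)=(1+o(1))\,\Delta,\qquad\Delta:=\sum_mi^me^{mT}P_m(x,\epsilon,T),
\]
where the $P_m$ are finitely many real polynomials, independent of $j$, and $P_0=1$. Thus $e^{iv_j/2}=\Delta/\overline\Delta+o(1)$.

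The polynomials $e^{mT_j}P_m(x_j+\epsilon_jX,\epsilon_j,T_j+S)$ in $(X,S)$ have bounded degree. Divide all of them by the largest absolute value of their coefficients. They then converge to polynomials $p_m(X,S)$, not all zero. Put $\Delta_\infty:=\sum_mi^me^{mS}p_m$; this function is not identically zero.

By \eqref{eq:H}, $\partial_T\bH=\mathbf A\bH$, where $\mathbf A$ is a constant triangular matrix formed from the Taylor coefficients of $\kappa$. So $\partial_T\log\det(\Id+i\bH)=\tr(\mathbf A\mathbf B)$ is bounded. It follows that if $\Delta_\infty$ vanishes at a point, it vanishes on the whole line $X=\mathrm{const}$ through that point. The zero set of $\Delta_\infty$ is therefore a finite union of such lines. Off these lines $e^{iv_j/2}\to\Delta_\infty/\overline{\Delta_\infty}$ locally uniformly, and $v_\infty:=4\arg\Delta_\infty$ solves $v_{SS}-v_{XX}=\sin v$.

\smallskip\noindent\emph{Step 3: the limit is determined by one polynomial.}
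Let $m$ be the least index with $p_m\not\equiv0$, and put $f:=p_{m+1}/p_m$. Then
\[
e^{iv_\infty/2}=(-1)^mQ/\overline Q,\qquad Q=1+ifY+\cdots,\qquad Y=e^S,
\]
where $Q$ is a polynomial in $Y$ with coefficients rational in $(X,S)$. The sine-Gordon equation is a rational identity in $X$, $S$ and $e^S$, so it remains true when $Y$ is treated as an indeterminate. Expand $-2i\log(Q/\overline Q)=\sum_{l\ge1}f_lY^l$, where $f_1=4f$. With
\[
L_l:=(\partial_S+l)^2-\partial_X^2-1=(\partial_\xi+l)(\partial_\eta+l)-1,
\]
we find that $L_1f_1=0$ and that $L_lf_l$ is a polynomial in $f_1,\dots,f_{l-1}$.

Every rational solution $g$ of $L_lg=0$ with $l\ge1$ is a polynomial. Indeed, suppose $g$ has a pole of order $\nu$ along an irreducible complex curve. The terms of order $\nu+2$ show that the curve is characteristic, say $\xi=\xi_0$. Write $g=g_0(\eta)(\xi-\xi_0)^{-\nu}+\cdots$. The terms of order $\nu+1$ give $g_0'+lg_0=0$, which has no nonzero rational solution. If $l\ge2$, the terms of highest degree show further that $g=0$.

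Hence $f$ is a polynomial with
\begin{equation}
f_{SS}+2f_S=f_{XX},
\label{eq:f}
\end{equation}
and $f$ determines $Q/\overline Q$. If $f$ has degree at most $1$ in $X$, then \eqref{eq:f} forces $f=a+bX$ with constants $a$ and $b$. The choice $Q=1+i(a+bX)Y+\frac14b^2Y^2$ gives an exact solution with the same $f$. So in this case $\pi+v_\infty$ is in the list \eqref{eq:list}.

\smallskip\noindent\emph{Step 4: higher degrees are impossible.}
Suppose $f$ has degree $d\ge2$ in $X$. Comparing the three highest powers of $X$ in \eqref{eq:f}, we find that $\partial_X^df$ is constant and
\[
\left(\frac{\partial_X^{d-1}f}{\partial_X^df},\ \frac{\partial_X^{d-2}f}{\partial_X^df}\right)=\left(X+c_1,\ \tfrac12(X^2+S)+c_1X+c_2\right).
\]
This map has Jacobian $\frac12$. Choose a point $(X_*,S_*)$ where $p_m\ne0$, and let $(a_1,a_2)$ be its image.

Form the same two quotients with $P_{m+1}/P_m$ in place of $f$ and $\epsilon\partial_x$ in place of $\partial_X$. Call them $R_1$ and $R_2$; they are rational functions of $(x,\epsilon,T)$, independent of $j$. The factor $e^{T_j}$ cancels in each quotient. So $(R_1,R_2)$, evaluated at $(x_j+\epsilon_jX,\epsilon_j,T_j+S)$, converges in $C^1$ near $(X_*,S_*)$ to the map above. For large $j$ and $\epsilon=\epsilon_j$, the system
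\[
R_1(x,\epsilon,T)=a_1,\qquad R_2(x,\epsilon,T)=a_2
\]
therefore has a nondegenerate solution $(x,T)$ with $T=T_j':=T_j+S_*+o(1)$.

Consider the set of pairs $(\epsilon,T)$ for which this system has a nondegenerate solution $(x,T)$. It is semialgebraic by the Tarski--Seidenberg theorem \cite{BCR}. Its fibers over $\epsilon$ are countable, so it has empty interior. It is therefore contained in the zero set of a nonzero polynomial. After dividing by a power of $\epsilon$, we obtain polynomials $\Pi_0\not\equiv0$ and $\Pi_1$ with
\[
\Pi_0(T_j')+\epsilon_j\Pi_1(\epsilon_j,T_j')=0 .
\]
Since $T_j'\to\infty$, the first term stays away from zero. Since $T_j'=\bo(\log(\epsilon_j^{-1}))$, the second tends to zero. This is a contradiction.

\smallskip\noindent\emph{Step 5: the exceptional lines.}
On a rectangle with characteristic sides, the alternating sum of the values of $v_j$ at the vertices equals $\iint\sin v_j\,d\xi\,d\eta$. Use a fixed small rectangle that is not a square, and translate it so that one vertex is near an exceptional line. The other three vertices then stay away from all these lines, and the integral converges by dominated convergence. The smooth limit found in Step 3 obeys the same identity. So the convergence is locally uniform in the whole plane.

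\smallskip\noindent\emph{Step 6: a counterexample at a flat contact.}
The function $V:=e^S(X^2+S)$ solves $V_{SS}-V_{XX}=V$. Let $\epsilon_j=e^{-j}$, $x_j=1/j$ and $T_j=3j$. Let $b$ be smooth, supported in $[-1,1]$, and equal to $1$ near $0$. Put
\[
(F-\pi,\ G):=\sum_{j\ge1}b\big(4j^2(x-x_j)\big)\,(V,V_S)\Big(\frac{x-x_j}{\epsilon_j},-T_j\Big).
\]
The terms have disjoint supports, and the $l$th derivative of the $j$th term is $\bo(j^{2l}e^{-j})$. So the data are smooth, with a contact of infinite order at $x_0=0$.

For large $j$, the functions $v_j$ and $V$ have the same Cauchy data at $S=-T_j$ on the domain of dependence of any fixed compact set. Also $|\sin v_j-V|\le|v_j-V|+|V|^3$. Comparing with the linear equation, whose propagator over a time $s$ has mass $\sinh s$, we get
\[
|v_j(0,S)-Se^S|\le C\int_0^\infty e^{s}e^{3(S-s)}(1+|S|+s)^6\,ds\le Ce^{3S}(1+|S|)^6 .
\]
So every limit of $v_j(0,S)$ is asymptotic to $Se^S$ as $S\to-\infty$. But each function in \eqref{eq:list} is $\pi+\bo(e^S)$ on $X=0$.\qed

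\subsection{Graded Hankel matrices.}
The last two theorems both follow from the next lemma.

\begin{lemma}
\label{lem:graded}
Let $\bH$ be real and symmetric, of fixed size greater than $m_0$, with
\[
H_{jl}=\Lambda\beta^{j+l}\big(s_{j+l}+\bo(\se)\big),\qquad s_l=\bo(1),\qquad\beta>0,\qquad\beta^2=\bo(\se),\qquad\se\to0 .
\]
Suppose that $|\Lambda|\beta^{2m_0}=\bo(\se)$, or that $\bH$ has rank at most $m_0$. Let $d_m:=\det(s_{j+l})_{0\le j,l<m}$, $d_0:=1$, and let $c>0$ be fixed.
\begin{itemize}
\item[(a)] If $|d_m|\ge c$ for $m\le m_0$, then
\[
\det(\Id+i\bH)=(1+\bo(\se))\prod_{m<m_0}\big(1+i\Lambda\beta^{2m}d_{m+1}/d_m\big).
\]
\item[(b)] If $|d_m|+|d_{m+1}|\ge c$ for $m\le m_0$, and $\se/\beta\to0$, then
\[
\det(\Id+i\bH)=(1+\bo(\se/\beta))\sum_{m\le m_0}(i\Lambda)^m\beta^{m(m-1)}d_m .
\]
\end{itemize}
\end{lemma}
\begin{proof}
Write $\det(\Id+i\bH)=\sum_mi^mD_m$, where $D_m$ is the sum of the principal minors of order $m$. Every minor other than the leading one carries an extra factor $\bo(\beta^2)$, so
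\[
D_m=\Lambda^m\beta^{m(m-1)}(d_m+\bo(\se)).
\]
Put $a_m:=|\Lambda|^m\beta^{m(m-1)}$ and $a:=\max_{m\le m_0}a_m$. The terms with $m>m_0$ are $\bo(\se a)$. Hence $\det(\Id+i\bH)$ differs from the sum in (b) by $\bo(\se a)$. In case (a), the product also differs from that sum by $\bo(\se a)$.

Since the eigenvalues of $\bH$ are real, $|\det(\Id+i\bH)|\gtrsim\max_m|D_m|$. In case (a) this is $\gtrsim a$. In case (b), for each $m\le m_0$, either $|d_m|\ge c/2$ or both $|d_{m\pm1}|\ge c/2$. Because $a_{m-1}a_{m+1}=\beta^2a_m^2$, we get $\max_m|D_m|\gtrsim\beta a$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:curves} (Kink curves at a contact of order $k$).}
Apply Theorem~\ref{thm:main}(i) with a fixed $M\ge2m_0$. For bounded $z$ it gives
\[
u=u_*+4\arg\det(\Id+i\bH)+\bo(\ell)\pmod{4\pi}.
\]
We have $\delta^2=|e_k|\ell^k/8=\bo(\ell)$ and $\epsilon\partial_x=\delta\partial_z$. By \eqref{eq:En},
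\[
\phi=\phi(x_0)+\bo(\ell),\qquad-2n\sin^2\phi=y_0\delta^2(q+\bo(\ell)),
\]
and these estimates may be differentiated in $z$.

On the circle $|\zeta|=\delta$ put $\sw:=\delta/(2\zeta)$. There $\delta\mu=\sw+\bo(\delta^2)$ and $\mu(\epsilon\phi'-n\zeta)=\bo(\ell)$. By induction, \eqref{eq:T} gives
\[
y+\omega_j=y_0\big(\Sigma_j+\bo(\ell)\big),\qquad\Sigma_0=1,\qquad\Sigma_{j+1}=1+\sw\,\partial_z\Sigma_j+q\,\sw^2\Sigma_j^2,
\]
again with all $z$-derivatives. For $l\le M$, the coefficient of $\sw^l$ in the polynomial $\Sigma_M$ is the $s_l$ of \eqref{eq:tau}.

On the same circle $\chi^{-2}e^{T\kappa}=e^T(1+\bo(\ell+\delta^2T))$. Computing the residue \eqref{eq:H} there shows that $\bH$ satisfies the hypotheses of Lemma~\ref{lem:graded} with
\[
\Lambda=y_0e^T,\qquad\beta=\delta/2,\qquad\se=\ell+\delta^2\log(\epsilon^{-1}),\qquad d_m=\tau_m(z)\ \text{ for }m\le m_0+1 .
\]
Indeed, the choice of $m_0$ gives $|\Lambda|\beta^{2m_0}=\bo(\epsilon)$. Part (a) proves the first formula.

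For $k=1$, $\tau_m(z)$ is a nonzero multiple of $Q_{m-1}(-\operatorname{sgn}(e_1)4^{1/3}z)$. Here the Yablonskii--Vorob'ev polynomials are defined by $Q_{-1}=Q_0=1$ and $Q_{m+1}Q_{m-1}=zQ_m^2-4(Q_mQ_m''-(Q_m')^2)$. Two consecutive such polynomials have no common zero \cite{FOU}. Part (b) therefore applies for bounded $z$, with $\se/\beta=\bo(\epsilon^{1/3}\log(\epsilon^{-1}))$. This proves \eqref{eq:k1}.\qed

\subsection{Proof of Theorem~\ref{thm:core} (Painlev\'e-IV core of a tangency).}
Write $\tilde\bo$ for estimates that hold up to powers of $\log(\epsilon^{-1})$, and put $X=(x-x_0)/\epsilon=Z\sqrt T$. Apply Theorem~\ref{thm:main}(i) with a fixed $M>k$. We have $e^T\epsilon^k=\tilde\bo(1)$ and $\phi'=0$. Moreover
\[
-2n\sin^2\phi=\tfrac18y_0e_k\epsilon^kX^k+\tilde\bo(\epsilon^{k+1}),
\]
and this may be differentiated in $X$.

The terms of $\omega$ that are nonlinear in $n$ are $\tilde\bo(\epsilon^{2k})$, and so is $\chi-1$. The linear terms are $\sum_{p<M}(\mu\partial_X)^p(-n\mu\zeta-2n\mu^2\sin^2\phi)$. Hence, coefficient by coefficient in $\zeta$,
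\[
\omega=\frac{k!}8y_0e_k\epsilon^k\mu^{k+2}\Big(1+\frac\zeta{2\mu\sin^2\phi}\Big)\sum_{p=0}^k\frac{(X/\mu)^p}{p!}+\tilde\bo(\epsilon^{k+1}).
\]
Thus $H_{00}=y_0e^T+\tilde\bo(1)$, and all other entries of $\bH$ are $\tilde\bo(1)$. Take the Schur complement of the first entry and use (D). This gives
\[
u=u_*+2\pi+4\arg\det(\Id+i\bH')+\tilde\bo(\epsilon)\pmod{4\pi},
\]
where $H'_{jl}$ is the contribution to $H_{j+1,l+1}$ of the explicit term in $\omega$. It vanishes for $j+l>k$, so $\bH'$ has rank at most $k+1$.

Compute the residue on $|\zeta|=T^{-1/2}$, with $\sw=2\sqrt T\zeta$. There $X/\mu=Z\sw+\bo(T^{-1})$, $T(\kappa-1)=\frac12\sw^2+\bo(T^{-1})$, and $\zeta/\mu=\bo(T^{-1})$. We obtain
\[
H'_{jl}=\Lambda(2\sqrt T)^{-j-l}\big(h_{k-j-l}(Z)+\bo(T^{-1})\big).
\]
Lemma~\ref{lem:graded}, with $\beta=(2\sqrt T)^{-1}$, $\se=T^{-1}$, $m_0=k+1$ and $d_m=W_m$, now gives both formulae. For part (b) we must check that consecutive $W_m$ have no common zero.

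Note that $W_0=1$ and $W_{k+1}=\pm1$. The numbers $h_{k-l}$ are the moments of the functional
\[
\langle P\rangle:=\Res_{\sw=0}P(\sw)\,\sw^{-k-1}e^{Z\sw+\sw^2/2}.
\]
If two consecutive determinants vanish at $Z$, there is $p<k$ with $W_p\ne0$ and $W_{p+1}=W_{p+2}=0$. Let $P$ be the monic orthogonal polynomial of degree $p$. Let $g\ge1$ be the least integer with $\langle P\sw^{p+g-1}\rangle\ne0$; it exists because $W_{k+1}\ne0$.

In the basis $1,\dots,\sw^{p-1},P,\dots,P\sw^{g-1}$, the Gram matrix is block diagonal and its second block is antitriangular and invertible. So $W_{p+g}\ne0$, and hence $g\ge3$. A derivative has no residue, so
\[
\big\langle P^2\sw^{g-3}(\sw^2+Z\sw+g-3-k)+2PP'\sw^{g-2}\big\rangle=0 .
\]
By the minimality of $g$, the left side equals $\langle P\sw^{p+g-1}\rangle$, which is not zero. This contradiction completes the proof.\qed

\end{document}
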